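\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Singular minima of higher order functionals]{Singular minima of higher order functionals with Uhlenbeck structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the functional $\int|D^mu|^p\,dx$, with large exponent and in large dimension, we construct local minimizers for which $D^mu$ is unbounded at an interior point. They are vector valued for $m=2$ and scalar for $m=4$. The singularities persist for $\int(\mu^2+|D^mu|^2)^{p(x)/2}\,dx$ with a H\"older continuous exponent. For every $m\ge2$ we also find a smooth uniformly convex integrand $g(|D^mu|)$ with a singular minimizer. Hence Uhlenbeck's regularity theorem does not extend to any order $m\ge2$.
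\end{abstract}

\maketitle

\section{Introduction}

This paper deals with everywhere regularity for minimizers of higher order functionals which depend on the highest derivative only through its modulus.

The model is
\begin{equation}\label{model}
\int_\Omega\left(\mu^2+|D^mu|^2\right)^{p(x)/2}dx,\qquad 0\le\mu\le1,
\end{equation}
where $\Omega\subset\bR^n$ is open, $u:\Omega\to\bR^N$, and $p:\Omega\to(1,\infty)$ is H\"older continuous. For $\mu=0$ and constant $p$ it becomes the $p$--energy of order $m$,
\begin{equation}\label{energy}
\int_\Omega|D^mu|^p\,dx .
\end{equation}
Given an integrand $f(x,Z)$ with $p(x)$ growth, a map $u\in W^{m,1}_{loc}(\Omega;\bR^N)$ is a \emph{local minimizer} if $|D^mu|^{p(\cdot)}\in L^1_{loc}(\Omega)$ and
\[
\int_{\spt\psi}f(x,D^mu)\,dx\le\int_{\spt\psi}f(x,D^mu+D^m\psi)\,dx
\]
whenever $\psi\in W^{m,1}(\Omega;\bR^N)$ has compact support and $|D^m\psi|^{p(\cdot)}$ is integrable.

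Habermann \cite{H}, extending work of Acerbi \& Mingione \cite{AM}, treated a class of quasiconvex functionals which contains \eqref{model} for $\mu>0$. He showed that $D^mu$ is locally H\"older continuous on an open set $\Omega_0$ of full measure. For general integrands $\Omega_0\ne\Omega$ is possible already when $m=1$; see the examples \cite{N,SY,MS,GT}, and \cite{DKMS} for the size of the singular set. For $m=1$, however, the radial structure excludes singularities. This is the theorem of Ural'tseva \cite{Ur} and Uhlenbeck \cite{U}. It was extended to general integrands $g(|Du|)$ in \cite{DSV} and to variable exponents by Coscia \& Mingione \cite{CM}.

Uhlenbeck's proof uses that a function of $|Du|$ is a subsolution of a scalar second order equation, and this is not available for $m\ge2$. (For the same obstacle with the symmetric gradient see \cite{G}.) In the plane, higher order minimizers are everywhere regular \cite{BF}. The earlier result closest to ours is due to Bhattacharya \& Skorobogatova \cite{BS}, who found a scalar minimizer with bounded, discontinuous Hessian for a uniformly convex second order functional on $\bR^5$. As in the other examples just quoted, the integrand is built around the minimizer and is not radial. To our knowledge it has remained open, for each $m\ge2$, whether the radial structure forces $\Omega_0=\Omega$.

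We show that it does not, for any $m\ge2$. For $m=2$ and $m=4$ we do so for the functionals \eqref{model} and \eqref{energy} themselves. In these cases even local boundedness of $D^mu$ fails, and for $m=4$ the minimizer is scalar.

Since \eqref{energy} leaves no freedom in the integrand, its Euler--Lagrange system has to be solved. The main idea is to let $n$ and $p$ tend to infinity together, with $p$ proportional to $n^2$, and to look for a homogeneous solution close to a polynomial of degree $m$. A relative change of size $1/p$ in $|D^mu|$ changes the weight $|D^mu|^{p-2}$ by a factor of order one. Therefore the logarithm $\phi$ of the weight satisfies a \emph{nonlinear} equation in the limit. For $m=2$, in suitable coordinates with $v=|x|^2$, it reads
\[
\phi_{vv}+\delta\left(\phi_{\eta\eta}+\phi_\eta^2+\phi_v^2\right)=0 .
\]
This equation has explicit solutions which tend to $+\infty$ at the origin.

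The return to finite $n$ is a singular perturbation problem, because half of the derivatives are lost in the limit. We treat it in an algebra of analytic functions whose domain contains the complex singular points of the limit equation. Analyticity at these points determines the degree of homogeneity, much as smoothness at a sonic point does for self--similar gas flows \cite{MRRS}. The use of equivariant maps built from harmonic polynomials goes back to \cite{N,SY}. The passage from \eqref{energy} to \eqref{model} follows the way in which Caffarelli, Hardt \& Simon \cite{CHS} perturb minimal cones. General orders are handled by a separate and simpler bifurcation argument, in which the function $g$ is at our disposal.

\section{Notation and setting}

We use the rotation invariant norm
\[
|D^mu|^2=\sum_{i_1,\dots,i_m=1}^n|\partial_{i_1}\cdots\partial_{i_m}u|^2
\]
and denote the corresponding scalar product by a colon. Our main result is

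\begin{theorem}\label{thm1}
Let $m=2$ or $m=4$. There exist $0<c_1<c_2$ and $n_0$ with the following property. Let $n\ge n_0$ be even, let $c_1n^2\le p\le c_2n^2$, and let
\[
N=\tfrac14(n-2)(n+4)\quad\text{if }m=2,\qquad\qquad N=1\quad\text{if }m=4 .
\]
Then \eqref{energy} has a local minimizer $u:\bR^n\to\bR^N$ which is real analytic on $\bR^n\setminus\{0\}$ and homogeneous of degree $m-\sigma$, where $4/p\le\sigma\le15/p$, and which satisfies
\[
c^{-1}|x|^{-\sigma}\le|D^mu(x)|\le c\,|x|^{-\sigma}.
\]
\end{theorem}

The singularity is not caused by the degeneracy of \eqref{energy}, and it survives every H\"older continuous perturbation of the exponent.

\begin{theorem}\label{thm2}
Let $u$ and $\sigma$ be given by Theorem \ref{thm1} for an exponent $p_0$. Let $\mu\in[0,1]$, and let $p(\cdot)$ be H\"older continuous near the origin with $p(0)=p_0$. Then there exist $R,\beta>0$ and a local minimizer $\tilde u$ of \eqref{model} on $B_R$ such that
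\[
|D^m\tilde u(x)-D^mu(x)|\le c\,|x|^{\beta-\sigma}.
\]
In particular $|D^m\tilde u(x)|\to\infty$ as $x\to0$.
\end{theorem}

Our last result covers all orders and all growth exponents, in explicit dimensions.

\begin{theorem}\label{thm3}
Let $m\ge2$, $n>6(m+1)/(m-1)$, $N=(m+1)^2$ and $1<p<\infty$. There exists a smooth integrand $f(Z)=g(|Z|)$ with
\begin{equation}\label{ellipt}
c^{-1}(1+|Z|^2)^{\frac{p-2}2}|Y|^2\le D^2f(Z)[Y,Y]\le c\,(1+|Z|^2)^{\frac{p-2}2}|Y|^2
\end{equation}
such that $\int g(|D^mu|)\,dx$ has a local minimizer $u\in W^{m,\infty}_{loc}(\bR^n;\bR^N)$ which is homogeneous of degree $m$, smooth on $\bR^n\setminus\{0\}$, and not a polynomial. In particular $D^mu$ is discontinuous at the origin.
\end{theorem}

\begin{remark}
The intervals $[c_1n^2,c_2n^2]$ cover a half line, and a solution of the Euler--Lagrange system remains one if idle variables or zero components are added. So for $m=2,4$, every sufficiently large $p$ and every $n\ge c\sqrt p$, the functional \eqref{energy} has minimizers with unbounded $D^mu$. Theorem \ref{thm3} applies to all $m\ge2$ if $n\ge19$, and to all $n\ge7$ if $m\ge14$. We do not decide the question for \eqref{energy} in the remaining orders, in low dimensions, or for $m=2$ and $N=1$.
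\end{remark}

\subsubsection*{Remarks on the notation}
$B_R$ is the ball of radius $R$ centred at the origin, $c$ and $C$ are constants which may vary, and $(j)_m=j(j+1)\cdots(j+m-1)$. In Sections \ref{sec:tools} and \ref{sec:proof1} we write $n=2a$, $\eps=1/a$, $x=(y,z)\in\bR^a\times\bR^a$ and
\[
s=|y|^2,\quad t=|z|^2,\quad v=s+t,\quad \eta=s-t,\quad \xi=\eta/v,\quad\zeta=1-\xi^2 .
\]
Subscripts $s,t$ denote derivatives in the coordinates $(s,t)$, and subscripts $v,\eta$ derivatives in the coordinates $(v,\eta)$. Thus $\partial_s=\partial_v+\partial_\eta$ and $\partial_t=\partial_v-\partial_\eta$. The symbol $\partial^j$ stands for any derivative of order $j$ in $(s,t)$. We set $f^*(s,t)=f(t,s)$ and $f^e=\frac12(f+f^*)$, and we call $f$ even if $f=f^*$.

\section{Basic tools and preliminary lemmas}\label{sec:tools}

\subsection{Removing the origin}

\begin{Lem}\label{remove}
Let $m\le4$, $n>32$, and let $f$ be the integrand of \eqref{model} with a bounded exponent $p(\cdot)\ge2$. Suppose that $u\in W^{m,1}(B_R;\bR^N)$ satisfies $|D^mu|^{p(x)}\le C|x|^{-16}$, and that $\Sigma=D_Zf(x,D^mu)$ solves $\dv^m\Sigma=0$ in $B_R\setminus\{0\}$. Then $u$ is a local minimizer on $B_R$.
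\end{Lem}

\begin{proof}
We have $|\Sigma|\le C|x|^{-16}\in L^2(B_R)$. Cutting off a smooth test function inside $B_r$ produces an error of order $r^{n-16-m}$, so the equation holds in $B_R$. Every admissible $\psi$ has $D^m\psi\in L^2$, hence $\int\Sigma:D^m\psi\,dx=0$ by mollification. The claim follows from the convexity of $f(x,\cdot)$.
\end{proof}

\subsection{An algebra of analytic functions}

Fix $\varrho\in(1,3]$. For $k\ge0$ put
\[
e_{2k}=\zeta^k,\qquad e_{2k+1}=\xi\zeta^k,\qquad\omega_{2k}=\varrho^k,\qquad\omega_{2k+1}=2\varrho^k .
\]
Let $\cA_r$ be the space of series $F(\xi)=\sum_jF_je_j$ with real coefficients and
\[
\|F\|_r=\sum_j(1+j)^r\omega_j|F_j|<\infty .
\]
These series converge for $|1-\xi^2|<\varrho$. So they are holomorphic near $[-1,1]$ and in the disc $|\xi|^2<\varrho-1$. Polynomials are dense in $\cA_r$, and the embedding $\cA_{r+1}\subset\cA_r$ is compact.

\begin{Lem}\label{algebra}
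We have $\|F'\|_r\le C\|F\|_{r+1}$ and
\[
\|F\tilde F\|_r\le2^r\left(\|F\|_r\|\tilde F\|_0+\|F\|_0\|\tilde F\|_r\right).
\]
\end{Lem}

\begin{proof}
The first bound follows from $e_{2k}'=-2ke_{2k-1}$ and $e_{2k+1}'=(2k+1)e_{2k}-2ke_{2k-2}$. Next, $e_ie_j=e_{i+j}$, unless $i$ and $j$ are both odd, when $e_ie_j=e_{i+j-2}-e_{i+j}$. Since $1+\varrho\le4$, we get $\|e_ie_j\|_r\le(1+i+j)^r\omega_i\omega_j$, which gives the second bound.
\end{proof}

When a function of $(s,t)$ is regarded as an element of $\cA_r$, we always mean its restriction to $v=1$. There $s$ and $t$ are polynomials in $\xi$. Moreover
\begin{equation}\label{dsdt}
\begin{aligned}
\partial_s(v^{-\gamma}F)&=v^{-\gamma-1}\left(-\gamma F+(1-\xi)F'\right),\\
\partial_t(v^{-\gamma}F)&=v^{-\gamma-1}\left(-\gamma F-(1+\xi)F'\right),
\end{aligned}
\end{equation}
so each derivative in $(s,t)$ costs one unit of $r$.

For $\eps\ge0$ let $\cX_\eps$ be the space of functions $G=-\theta\log v+F(\xi)$, taken modulo constants and represented with $F_0=0$, with the norm
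\[
|\theta|+\|F\|_2+\eps^2\|F\|_4 .
\]
For $\eps=0$ the last term is omitted, and likewise in the norms below. By Lemma \ref{algebra}, $\|\cdot\|_2+\eps^2\|\cdot\|_4$ is submultiplicative up to a constant independent of $\eps$.

\subsection{Uniform estimates for the Laplacian}

On functions of $(s,t)$ the operators $\frac\eps2(\Delta_y+\Delta_z)$ and $\frac\eps2(\Delta_y-\Delta_z)$ act as
\[
L=\partial_s+\partial_t+2\eps(s\partial_s^2+t\partial_t^2),\qquad
\tilde L=\partial_s-\partial_t+2\eps(s\partial_s^2-t\partial_t^2).
\]
For $\eps=0$ they reduce to $2\partial_v$ and $2\partial_\eta$. A product of $k$ such operators is a sum of terms $\eps^{(j-k)_+}\partial^j$, $j\le2k$, with polynomial coefficients which stay bounded as $\eps\to0$.

\begin{Lem}\label{laplace}
There is $\eps_0>0$ such that the following maps are isomorphisms, and are bounded together with their inverses uniformly in $\eps\in[0,\eps_0]$.
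\begin{itemize}
\item[(a)] For $\varrho=5/4$, the map $G\mapsto L^2G$ from $\cX_\eps$ to $\cA_0$.
\item[(b)] For $\varrho=3$, the map
\[
(b,\theta,F)\mapsto b+L^4\left(-\theta\eta^2\log v+v^2F\right)
\]
onto the even functions in $\cA_0$. Here $b,\theta\in\bR$, $F=\sum_{k\ge2}F_{2k}e_{2k}$, and the norm is $|b|+|\theta|+\|F\|_4+\eps^4\|F\|_8$.
\end{itemize}
In both cases the preimage of a polynomial lies in a finite dimensional space independent of $\eps$, with $F$ a polynomial, and depends continuously on $\eps\in[0,\eps_0]$.
\end{Lem}

\begin{proof}
Let $\cN=\xi\partial_\xi-\eps\zeta\partial_\xi^2$. From \eqref{dsdt} we get
\begin{equation}\label{Lformula}
L(v^{-\gamma}F)=-2v^{-\gamma-1}\left(\cN+\gamma-\eps\gamma(\gamma+1)\right)F,\qquad L\log v=2(1-\eps)v^{-1}.
\end{equation}
With $k=\lfloor j/2\rfloor$ we have
\[
\cN e_j=\nu_je_j-\nu_j'e_{j-2},\qquad\nu_j=j\left(1+\eps(j-1)\right),\qquad\nu_j'=2k\left(1+\eps(2k-2)\right),
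\]
and $0\le\nu_j'\le\nu_j$. Consider the $\ell^1$ norms with weights $(1+\nu_j)^r\omega_j$. They are uniformly equivalent to $\|\cdot\|_r+\eps^r\|\cdot\|_{2r}$. We write $\cN+\lambda=(I-V)\Lambda$, where $\Lambda e_j=(\nu_j+\lambda)e_j$ and $Ve_j=\nu_j'(\nu_j+\lambda)^{-1}e_{j-2}$. In each of these norms
\begin{equation}\label{shift}
\|V\|\le\varrho^{-1}\sup_j\frac{\nu_j'}{\nu_j+\lambda}.
\end{equation}

In case (a), $L^2G=4(\cN+1-2\eps)\left((1-\eps)\theta+\cN F\right)$. We regard $\theta$ as the coefficient of $e_0$, with diagonal entry $1-\eps$. Then \eqref{shift} gives $\|V\|\le4/5$ for both factors, and the Neumann series applies.

In case (b),
\[
L^4(v^2F)=16(\cN+1-2\eps)\,\cN\,(\cN-1)(\cN-2-2\eps)F .
\]
We first work modulo the invariant subspace spanned by $e_0$ and $e_2$. For $j\ge4$ we have $\nu_j-2-2\eps\ge\nu_j/2$, so $\|V\|\le2/3$ for each factor. Next we apply \eqref{Lformula} four times to $v^{-\gamma}\xi^2$ and differentiate at $\gamma=-2$. This shows that $L^4(\eta^2\log v)$ lies in the span of $e_0,e_2$ and equals $-96\xi^2+O(\eps)$. Hence $(b,\theta)$ is mapped isomorphically onto this span.

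The last assertion holds because both maps are block triangular with respect to the degree.
\end{proof}

\subsection{A perturbation lemma}

The linearized operators will converge strongly but not in norm. We use the following variant of Anselone's argument for collectively compact approximations \cite{An}.

\begin{Lem}\label{perturb}
Let $\cY,\cZ$ be Banach spaces. Let $\cG=\cG_{\eps,\kappa}$ be maps from a fixed ball around $S^0\in\cY$ to $\cY$, with uniformly bounded second derivatives. Assume that, as $(\eps,\kappa)\to(0,\kappa_0)$,
\[
\cG(S^0)\to0,\qquad\left\|D\cG(S^0)-(I+K_\eps+WP_\eps)\right\|\to0 .
\]
Here $W:\cZ\to\cY$ is compact, $\|K_\eps\|\le\frac12$, the operators $P_\eps:\cY\to\cZ$ are uniformly bounded, and $K_\eps\to K_0$, $P_\eps\to P_0$ strongly. If $I+K_0+WP_0$ is injective, then for $(\eps,\kappa)$ close to $(0,\kappa_0)$ the map $\cG$ has a zero, and this zero tends to $S^0$.
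\end{Lem}

\begin{proof}
The operators $I+K_\eps+WP_\eps$ are Fredholm of index zero. Suppose that $\|S_\eps\|=1$ and $(I+K_\eps+WP_\eps)S_\eps\to0$ along a sequence $\eps\to0$. After passing to a subsequence, $WP_\eps S_\eps\to-T$ for some $T\in\cY$. By the Neumann series, $(I+K_\eps)^{-1}\to(I+K_0)^{-1}$ strongly, so $S_\eps\to S=(I+K_0)^{-1}T$. Then $\|S\|=1$ and $(I+K_0+WP_0)S=0$, a contradiction.

Thus $D\cG(S^0)$ has a uniformly bounded inverse for $(\eps,\kappa)$ near $(0,\kappa_0)$. The radius $2\|D\cG(S^0)^{-1}\cG(S^0)\|$ tends to zero. So eventually $S\mapsto S-D\cG(S^0)^{-1}\cG(S)$ is a contraction of the closed ball around $S^0$ with this radius.
\end{proof}

\subsection{Linear systems with homogeneous coefficients}

Fix $\alpha\in(0,1)$. Let $\cC^j_\lambda$ be the space of maps on $\bR^n\setminus\{0\}$ with finite norm
\[
\sup_{r>0}r^{-\lambda}\|\psi(r\,\cdot)\|_{C^{j,\alpha}(B_2\setminus B_1)} .
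\]
The next lemma belongs to Kondrat'ev's theory \cite{K}; we recall the argument.

\begin{Lem}\label{cone}
Let $A(x)$ be a positive definite symmetric form on $m$-th derivatives which is smooth on $\bR^n\setminus\{0\}$ and homogeneous of degree $-\gamma$. For every $\lambda\in\bR$ outside a discrete set there is a bounded linear operator $\mathcal T:\cC^0_{\lambda-m-\gamma}\to\cC^m_\lambda$ with
\[
\dv^m(AD^m\mathcal T\Theta)=\dv^m\Theta\qquad\text{in }\bR^n\setminus\{0\}.
\]
\end{Lem}

\begin{proof}
In the variables $(\log|x|,x/|x|)$ the operator $(-1)^m|x|^{2m+\gamma}\dv^m(AD^m\,\cdot)$ is strongly elliptic and translation invariant on $\bR\times S^{n-1}$. Its action on maps $|x|^\varsigma\Phi(x/|x|)$ defines Fredholm operators $H^m(S^{n-1})\to H^{-m}(S^{n-1})$, polynomial in $\varsigma\in\mathbb C$. By G\aa rding's inequality, for bounded $\operatorname{Re}\varsigma$ and large $|\operatorname{Im}\varsigma|$ they are uniformly coercive in the norm $\|\Phi\|_{H^m}+|\varsigma|^m\|\Phi\|_{L^2}$. By the analytic Fredholm theorem they are invertible except at finitely many points in each vertical strip.

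Let $\lambda$ not be the real part of such a point, and choose $d>0$ so that the strip $|\operatorname{Re}\varsigma-\lambda|\le d$ contains none of them. With a partition of unity write $\Theta=\sum_{k\in\mathbb Z}\Theta_k$, where $\Theta_k$ is supported in $U_k=\{|\log|x|-k|<1\}$. Solve the system for $\Theta_k$ by the Mellin transform. By Cauchy's theorem the solution $\psi_k$ is the same for all vertical lines in the strip. Plancherel's theorem on the two boundary lines gives, in the norm of the cylinder,
\[
\|\psi_k\|_{H^m(U_l)}\le Ce^{\lambda l-d|l-k|}\|\Theta\| .
\]
We set $\mathcal T\Theta=\sum_k\psi_k$ and apply the interior Schauder estimate for systems in divergence form.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:proof1}

\subsection{Scaling and remainders}

We write
\[
p=2+\kappa\eps^{-2},\quad0<\kappa\le1,\qquad\qquad w=|D^mu|^{p-2},
\]
and we solve $\dv^m(wD^mu)=0$ on $\bR^n\setminus\{0\}$. Since $u$ will be homogeneous, it is enough to do so on $v=1$.

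The unknowns will range over bounded sets of the spaces in Lemma \ref{laplace}. By $O(\eps^k)$ we denote a map which, together with its first two derivatives with respect to the unknowns, is bounded by $C\eps^k$ on such a set for small $\eps$, uniformly in $\kappa$. All maps below are built from linear operations, products and convergent power series. They extend holomorphically to the complexified spaces with the same bounds. By Cauchy's estimates it therefore suffices to bound their values.

\subsection{The case $m=2$}

Here $\varrho=5/4$.

\medskip\noindent
{\bf STEP 1: REDUCTION TO ONE EQUATION.}
Let $A_1,\dots,A_d$, $d=\frac12(a-1)(a+2)$, be an orthonormal basis of the trace free symmetric $a\times a$ matrices, and let $h_i(y)=y\cdot A_iy$. For $G=-\theta\log v+F\in\cX_\eps$ we set
\[
f=e^{\eps^2G},\qquad u=\left(h_i(y)f,\ h_i(z)f^*\right)_{i=1,\dots,d}.
\]
This map has $2d=N$ components and is homogeneous of degree $2-2\eps^2\theta$. For $h=y\cdot Ay$ the Hessian of $hf$ has the blocks
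\begin{align*}
D^2_{yy}(hf)&=2fA+4f_s(Ay\otimes y+y\otimes Ay)+h\,(2f_sI+4f_{ss}\,y\otimes y),\\
D^2_{yz}(hf)&=4(f_tAy+hf_{st}\,y)\otimes z,\\
D^2_{zz}(hf)&=h\,(2f_tI+4f_{tt}\,z\otimes z).
\end{align*}
Furthermore
\[
\sum_i|A_iy|^2=\eps ds,\qquad\sum_ih_i^2=(1-\eps)s^2=\frac{2d\eps^2s^2}{1+2\eps}.
\]
Hence $|D^2u|^2=4d(J+J^*)$ with
\begin{equation}\label{J}
J=f^2+8\eps sff_s+\frac{8\eps^2}{1+2\eps}s^2ff_{ss}+\eps q_1+\eps^2q_2 .
\end{equation}
Here $q_1$ collects the remaining terms with a factor $|A_iy|^2$ or $ah_i^2$; it is a quadratic form in the first derivatives of $f$. The term $q_2$ is a quadratic form in the first and second derivatives. Both have polynomial coefficients which stay bounded as $\eps\to0$.

In particular $w$ is an even function of $(s,t)$. We have $\Delta(hf)=h\,\cD f$, where $\cD=\frac2\eps L+8\partial_s$. Inserting this and the blocks above into
\[
\dv^2(wD^2U)=w\Delta^2U+2Dw\cdot D\Delta U+D^2w:D^2U
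\]
gives $\dv^2(wD^2(hf))=h\,\mathcal E$, where
\begin{equation}\label{E}
\begin{aligned}
\mathcal E={}&w\,\cD^2f+8w_{ss}f+8\left(w_s\cD f+sw_s(\cD f)_s+tw_t(\cD f)_t\right)\\
&+2w_s\left(4sf_{ss}+(2a+8)f_s\right)+2w_t\left(4tf_{tt}+2af_t\right)\\
&+8w_{ss}(5sf_s+2s^2f_{ss})+32\,tw_{st}(f_t+sf_{st})+8w_{tt}(tf_t+2t^2f_{tt}).
\end{aligned}
\end{equation}
By the symmetry between $y$ and $z$, the whole system follows from $\mathcal E=0$.

\medskip\noindent
{\bf STEP 2: EXPANSION IN $\eps$.}
On bounded subsets of $\cX_\eps$ we have
\begin{equation}\label{count2}
\|\partial^jG\|_r\le C\eps^{-(j+r-2)_+},\qquad j+r\le4 .
\end{equation}
Every derivative of $f$ carries a factor $\eps^2$. By \eqref{count2} and the product estimate of Lemma \ref{algebra}, the last two terms of \eqref{J} are $O(\eps^4)$ in $\cA_2$. Thus, on $v=1$,
\[
J=1+2\eps^2MG+O(\eps^3)\quad\text{in }\cA_2,\qquad M=1+4\eps s\partial_s+4\eps^2s^2\partial_s^2 .
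\]
Note that $M:\cX_\eps\to\cX_0$ is uniformly bounded. In particular $D^2u\neq0$ away from the origin. We take the logarithm of $J+J^*$, which is homogeneous of degree $-2\eps^2\theta$ in $v$, and multiply by $\kappa/(2\eps^2)$. This yields
\[
\log w=\phi+O(\eps)\quad\text{in }\cX_0,\qquad\phi=\kappa(MG)^e .
\]

Consequently $\partial^jw/w$ is bounded in $\cA_0$ for $j\le2$. By \eqref{count2} we also have, in $\cA_0$,
\[
\frac{\partial f}f,\ \frac{\partial^2f}f=O(\eps^2),\qquad\frac{\cD f}f,\ \frac{\partial\cD f}f=O(\eps),\qquad\frac{\cD^2f}f=4L^2G+O(\eps).
\]
So all terms of \eqref{E} except the first two are $O(\eps)$ after division by $wf$. By Lemma \ref{laplace}(a) we may take $S=L^2G\in\cA_0$ as the unknown. The equation becomes
\begin{equation}\label{G2}
\cG(S):=\frac{\mathcal E}{4wf}=S+2(\phi_{ss}+\phi_s^2)+O(\eps)=0\qquad\text{in }\cA_0 .
\end{equation}

\medskip\noindent
{\bf STEP 3: A SOLUTION OF THE LIMIT EQUATION.}
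For $\eps=0$ we have $\phi=\kappa G^e$, and the even part of \eqref{G2} is
\[
4\phi_{vv}+\kappa\left(\phi_{ss}+\phi_{tt}+\phi_s^2+\phi_t^2\right)=0 .
\]
With $\delta=\kappa/(2+\kappa)$ this reads $\phi_{vv}+\delta(\phi_{\eta\eta}+\phi_\eta^2+\phi_v^2)=0$. For $\phi=-\tau\log v+\Phi(\xi)$ it is the ordinary differential equation
\begin{equation}\label{ode}
(\delta+\xi^2)\Phi''+\delta(1+\xi^2)\Phi'^2+(1+\delta\tau)(2\xi\Phi'+\tau)=0 .
\end{equation}
Given $\ell\in(\frac13,\frac12)$, we put
\[
\gamma=\frac{4\ell}{1+\ell},\qquad\delta=\ell(\gamma-1),\qquad\kappa_0=\frac{2\delta}{1-\delta},\qquad
\phi^0=-\frac1\ell\log v-\frac\gamma{2\delta}\log(\ell+\xi^2).
\]
Then $0<\delta<\frac16$ and $1+\delta\tau=\gamma$. For $\phi^0$, the left side of \eqref{ode} multiplied by $\delta(\ell+\xi^2)^2/\gamma$ equals
\[
-(\delta+\xi^2)(\ell-\xi^2)+\gamma\xi^2(1+\xi^2)-2\gamma\xi^2(\ell+\xi^2)+(\gamma-1)(\ell+\xi^2)^2 .
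\]
This simplifies to $(\gamma(1+\ell)-4\ell)\xi^2=0$. Moreover $\phi^0\in\cX_0$, because $\ell+\xi^2=1+\ell-\zeta$ and $1+\ell>\varrho$.

Let $S^0=-2(\phi^0_{ss}+(\phi^0_s)^2)$, and let $G^0\in\cX_0$ solve $4G^0_{vv}=S^0$. Then $4\phi^0_{vv}=\kappa_0(S^0)^e$, so $\phi^0=\kappa_0(G^0)^e$ by Lemma \ref{laplace}(a). Thus $S^0$ solves \eqref{G2} for $\eps=0$, $\kappa=\kappa_0$.

\medskip\noindent
{\bf STEP 4: LINEARIZATION.}
We apply Lemma \ref{perturb} with $\cY=\cA_0$, $\cZ=\cX_0$ and
\[
P_\eps S=\kappa_0(ML^{-2}S)^e,\qquad K_\eps=2\partial_s^2P_\eps,\qquad W\phi=4\phi^0_s\phi_s .
\]
By Lemma \ref{laplace}, $\|P_\eps\|+\|K_\eps\|\le C\kappa_0$ with an absolute constant. Since $\kappa_0\to0$ as $\ell\downarrow\frac13$, we can fix $\ell$ such that $\|K_\eps\|\le\frac12$. The operators $P_\eps$ and $K_\eps$ converge on polynomials, hence strongly. The operator $W$ is compact, since it is bounded into $\cA_1$. The two limits required in Lemma \ref{perturb} follow from \eqref{G2} and $P_\eps S^0\to\phi^0$.

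It remains to prove injectivity. Let $(I+K_0+WP_0)S=0$, and write $P_0S=-\dot\tau\log v+\dot\Phi$. Taking even parts, we see that $(\dot\tau,\dot\Phi)$ solves the linearization of \eqref{ode}. Using $\gamma(1-\ell)=2(\ell-\delta)$, we obtain for the odd function $\Psi=\dot\Phi'$
\[
(\delta+\xi^2)\Psi'-\frac{4(\ell-\delta)\xi}{\ell+\xi^2}\,\Psi+\frac{\ell+2\delta-\xi^2}{\ell+\xi^2}\,\dot\tau=0 .
\]
Equivalently,
\begin{equation}\label{residue}
\left(\frac{(\ell+\xi^2)^2}{(\delta+\xi^2)^2}\,\Psi\right)'=-\dot\tau\,\Xi(\xi),\qquad
\Xi(\xi)=\frac{(\ell+\xi^2)(\ell+2\delta-\xi^2)}{(\delta+\xi^2)^3}.
\end{equation}
Now $\Psi$ is holomorphic in the disc $|\xi|<\frac12$, which contains $i\sqrt\delta$. So the left side of \eqref{residue} is the derivative of a meromorphic function there and has no residue at this point. On the other hand, $2\pi i$ times the residue of $\Xi$ at $i\sqrt\delta$ is
\[
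\int_\bR\Xi\,d\xi=\frac\pi{\sqrt\delta}\left(1+\frac{3(\ell-\delta)(\ell+3\delta)}{8\delta^2}\right)>0 .
\]
Hence $\dot\tau=0$. Since $\Psi(0)=0$, \eqref{residue} gives $\Psi=0$. Therefore $P_0S=0$, and so $S=0$.

Lemma \ref{perturb} now provides a solution of \eqref{G2} for all $(\eps,\kappa)$ near $(0,\kappa_0)$. It satisfies $\phi\to\phi^0$ in $\cX_0$, hence
\begin{equation}\label{theta2}
\kappa\theta\to1/\ell\in(2,3).
\end{equation}

\subsection{The case $m=4$}

Here $\varrho=3$. For $(b,\theta,F)$ as in Lemma \ref{laplace}(b), with $|b|\le\frac12$, we define
\[
H=\eta^2+bv^2,\qquad u=v^{-\eps^2\theta}\left(H+\eps^2v^2F\right),\qquad G=-\theta H\log v+v^2F .
\]
The scalar function $u$ is homogeneous of degree $4-2\eps^2\theta$ in $x$.

\medskip\noindent
{\bf STEP 1: EXPANSION IN $\eps$.}
Write $u=H+\eps^2\tilde G$. Then
\[
\tilde G-G=\eps^{-2}\left(v^{-\eps^2\theta}-1+\eps^2\theta\log v\right)H+\left(v^{-\eps^2\theta}-1\right)v^2F .
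\]
On bounded sets of unknowns we therefore have
\begin{equation}\label{count4}
\|\partial^j\tilde G\|_r+\eps^{-2}\|\partial^j(\tilde G-G)\|_r\le C\eps^{-(j+r-4)_+},\qquad j+r\le8 .
\end{equation}

For two functions $f_1,f_2$ of $(s,t)$ we claim that
\begin{equation}\label{loops}
D^kf_1:D^kf_2=\sum_{0\le i\le k/2}a^i\,\Gamma_{k,i}(f_1,f_2),
\end{equation}
where $\Gamma_{k,i}$ is a bilinear differential operator in $(s,t)$, of order at most $k-i$ in each argument, with polynomial coefficients independent of $a$. Indeed, each term of $D^kf_1$ is a derivative $\partial^{k-r}f_1$ times a tensor product of $k-2r$ vectors $y$ or $z$ and $r$ identity matrices of the two blocks. When two such tensors are contracted, every closed chain of identity matrices yields a factor $a$ or $0$, and it uses at least one matrix from each side. Every other chain yields $s$, $t$ or $0$. This proves \eqref{loops}.

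Since $H$ is a quartic form in $x$, we have
\[
D^4H:D^4f=24\,H(D)f=96\,a^2Qf,\qquad Q=\tilde L^2+bL^2 .
\]
The number $QH$ equals $8(1+b^2)+O(\eps)$. We now use the norm $\|\cdot\|_2+\eps^2\|\cdot\|_4$. By \eqref{count4}, $Q\tilde G$ is bounded in this norm. For $j\le4-i$, $i\le2$, the function $\partial^j\tilde G$ is $O(a^{2-i})$ in this norm and bounded in $\cA_0$. So \eqref{loops} and Lemma \ref{algebra} give $|D^4\tilde G|^2=O(a^2)$. Thus, on $v=1$,
\[
|D^4u|^2=96\,a^2\left(QH+2\eps^2QG+O(\eps^4)\right).
\]
In particular $D^4u\ne0$ away from the origin. The coefficient of $\log v$ in $QG$ is $-\theta\,QH$, and by homogeneity we obtain
\[
\log w=\phi+O(\eps^2)\quad\text{in }\cX_\eps,\qquad\phi=\kappa\,\frac{QG}{QH}.
\]
Applying \eqref{count2} to $\log w$, we get in $\cA_0$
\begin{equation}\label{w4}
\frac{\partial^jw}w=O\left(\eps^{-(j-2)_+}\right)\quad(j\le4),\qquad\frac{Qw}w=Q\phi+4(\phi_\eta^2+b\phi_v^2)+O(\eps).
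\end{equation}

By Leibniz' rule, $\dv^4(wD^4u)=\sum_{k=0}^4\binom4kD^kw:D^k\Delta^{4-k}u$. The polynomial $H$ contributes only for $k=4$, and so
\[
\frac{\eps^2}{16w}\dv^4(wD^4u)=L^4\tilde G+6\,\frac{Qw}w+\sum_{k=1}^4\binom4k\left(\frac\eps2\right)^k\frac{D^kw:D^kL^{4-k}\tilde G}w .
\]
By \eqref{count4}, the derivatives of $L^{4-k}\tilde G$ up to order $k$ are bounded in $\cA_0$. By \eqref{loops} and \eqref{w4}, each term of the last sum is thus $O(\eps^{j-(j-2)_+})$ with $j=k-i\ge1$, hence $O(\eps)$. The equation to be solved is
\begin{equation}\label{G4}
\cG(S):=L^4G+6Q\phi+24(\phi_\eta^2+b\phi_v^2)+O(\eps)=0 .
\end{equation}
The unknown $S$ is the image of $(b,\theta,F)$ under the map of Lemma \ref{laplace}(b), so that $L^4G=S-b-b\theta L^4(v^2\log v)$. Both $S$ and $\cG(S)$ lie in the space $\cY$ of even functions in $\cA_0$.

\medskip\noindent
{\bf STEP 2: A SOLUTION OF THE LIMIT EQUATION.}
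Let $\eps=0$, $\kappa=\kappa_0$, $q=3\kappa_0/4$ and $U=\kappa_0G/2$. Then \eqref{G4} becomes
\begin{equation}\label{limit4}
U_{vvvv}+q\left(\phi_{\eta\eta}+\phi_\eta^2+b(\phi_{vv}+\phi_v^2)\right)=0,\qquad\phi=\frac{U_{\eta\eta}+bU_{vv}}{1+b^2}.
\end{equation}
Adding multiples of $v^2$ and $\eta^2$ to $U$ changes $\phi$ only by a constant, so we may ignore the normalization of $F$. With $A=-7/(4q)$, a solution is
\[
b=0,\qquad U^0=-\frac72\eta^2\log v+\frac A{30}\,\eta^6v^{-4},\qquad\phi^0=-7\log v+A\xi^4 .
\]
Indeed, on $v=1$ we have $U^0_{vvvv}=21\xi^2+28A\xi^6$ and $\phi^0_{\eta\eta}+(\phi^0_\eta)^2=12A\xi^2+16A^2\xi^6$. Let $S^0$ be the corresponding polynomial in $\cY$.

\medskip\noindent
{\bf STEP 3: LINEARIZATION.}
For $S\in\cY$ with preimage $(b,\theta,F)$ put $G_S=-\theta\eta^2\log v+v^2F$ and
\[
K_\eps S=\tfrac34\kappa_0\tilde L^4G_S,\qquad P_\eps S=\left(b,\tfrac18\kappa_0\tilde L^2G_S\right)\in\cZ ,
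\]
where $\cZ$ is the product of $\bR$ and the even part of $\cX_0$. By Lemma \ref{laplace}(b) these operators are uniformly bounded and converge strongly, and $\|K_\eps\|\le C\kappa_0$. We fix $\kappa_0\in(0,1)$ with $\|K_\eps\|\le\frac12$.

As $\eps\to0$, the preimage of $S^0$ converges in a fixed finite dimensional space, and its component $b$ tends to $0$. Hence $\cG(S^0)\to0$. For the same reason $D\cG(S^0)$ has the form required in Lemma \ref{perturb}, with the compact operator
\[
W(b,\phi)=48\phi^0_\eta\phi_\eta+bS^1 .
\]
Here the polynomial $S^1$ is the limit of the partial derivative of $\cG(S)-S$ with respect to $b$.

It remains to show that the linearization of \eqref{limit4} has trivial kernel. Taking Taylor series in $\xi$, we write an element of the kernel as
\[
\dot U=-\vartheta\eta^2\log v-\tfrac72\dot b\,v^2\log v+\sum_{k\ge4}U_k\eta^kv^{2-k},\qquad
\dot\phi=-2\vartheta\log v+\sum_{k\ge2}\phi_k\xi^k,
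\]
where only even $k$ occur. Up to a constant in $\dot\phi$, the linearized equations on $v=1$ are
\begin{gather*}
\dot\phi=\dot U_{\eta\eta}+\dot b\left(\tfrac72\xi^2+\tfrac23A\xi^6\right),\\
\dot U_{vvvv}+q\dot\phi_{\eta\eta}-14\xi^3\dot\phi_\eta+q\dot b\left(56+76A\xi^4+16A^2\xi^8\right)=0 .
\end{gather*}
The coefficients of $\xi^0$ and $\xi^2$ give
\begin{equation}\label{low}
7\dot b+q(2\phi_2+56\dot b)=0,\qquad6\vartheta+12q\phi_4=0 .
\end{equation}
For even $k\ge4$, eliminating $U_k$, we find
\begin{equation}\label{high}
(k-2)(k-13)\phi_{k-2}+q(k+1)(k+2)\phi_{k+2}=
\begin{cases}168\,\dot b,&k=4,\\64A\,\dot b,&k=8,\\0&\text{otherwise.}\end{cases}
\end{equation}
Suppose $\phi_j\ne0$ for some even $j\ge8$. Since $k\neq13$, all $\phi_{j+4i}$ are then nonzero, and the modulus of their successive quotients tends to $1/q>1$. This is impossible, because $\dot\phi$ is holomorphic for $|\xi|^2<2$. So $\phi_j=0$ for $j\ge8$.

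Now \eqref{high} with $k=6,8,4$ gives $\phi_4=0$, $q\phi_6=\frac{56}{15}\dot b$ and $\phi_2=-\frac{28}9\dot b$. By \eqref{low}, $\vartheta=0$ and $(7+\frac{448}9q)\dot b=0$. Hence $\dot b=0$, all $\phi_k$ and $U_k$ vanish, and the kernel is trivial.

Lemma \ref{perturb} provides a solution of \eqref{G4} for all $(\eps,\kappa)$ near $(0,\kappa_0)$, and
\begin{equation}\label{theta4}
\kappa\theta\to7 .
\end{equation}

\subsection{Conclusion}

In both cases we have found $\eps_1\in(0,\kappa_0)$ such that, for $\eps\le\eps_1$ and $|\kappa-\kappa_0|\le\eps_1$, the Euler--Lagrange system has a real analytic solution $u$ on $\bR^n\setminus\{0\}$. It satisfies $D^mu\ne0$ and is homogeneous of degree $m-\sigma$, where
\[
\sigma=2\eps^2\theta=\frac{2\kappa\theta}{p-2}.
\]
By \eqref{theta2} and \eqref{theta4} we may decrease $\eps_1$ so that $4\le\sigma p\le15$ and $n>32$. Then $u\in W^{m,p}_{loc}(\bR^n;\bR^N)$, and $u$ is a local minimizer by Lemma \ref{remove}. Since $\kappa=4(p-2)/n^2$, the theorem follows with $c_1=\kappa_0/4-\eps_1/8$, $c_2=\kappa_0/4+\eps_1/8$ and $n_0$ large. \qed

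\section{Proof of Theorem \ref{thm2}}

Let $p(\cdot)\in C^{0,\alpha}$ with $\alpha\in(0,1)$. We look for $\tilde u(x)=R^{m-\sigma}(u+\psi)(x/R)$. The Euler--Lagrange system of \eqref{model} in $B_R\setminus\{0\}$ is equivalent to
\begin{equation}\label{rescaled}
\dv^m\Sigma_R(x,D^mu+D^m\psi)=0\qquad\text{in }B_1\setminus\{0\},
\end{equation}
where $\Sigma_0(Z)=|Z|^{p_0-2}Z$ and
\[
\Sigma_R(x,Z)=\frac{p(Rx)}{p_0}\left(1+\frac{\mu^2R^{2\sigma}}{|Z|^2}\right)^{\frac{p(Rx)-2}2}\left(R^{-\sigma}|Z|\right)^{p(Rx)-p_0}\,\Sigma_0(Z).
\]

Since $D^mu$ does not vanish, $A=D\Sigma_0(D^mu)$ satisfies the assumptions of Lemma \ref{cone} with $\gamma=\sigma(p_0-2)$. We choose $0<\beta<\min\{2\sigma,\alpha\}$ such that the lemma applies with $\lambda=m-\sigma+\beta$. Let $\chi\in C_c^\infty(B_2)$ be equal to $1$ on $B_1$, and set
\[
\Theta(\psi)=\chi\left[\Sigma_R(x,D^mu+D^m\psi)-\Sigma_0(D^mu)-AD^m\psi\right].
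\]

If $\psi$ is small in $\cC^m_\lambda$ and $Z=D^mu+D^m\psi$, then on $B_2\setminus\{0\}$ the tensor $|x|^\sigma Z$ stays in a compact set not containing $0$. For such $Z$ and small $R$, the factor in front of $\Sigma_0(Z)$ differs from $1$ by at most
\[
C\left((R|x|)^{2\sigma}+(R|x|)^\alpha\left|\log(R|x|)\right|\right)\le C(R|x|)^\beta .
\]
The same bound holds for its derivatives with respect to $|x|^\sigma Z$, and for the scale invariant $\alpha$--H\"older seminorms in $x$ of all these quantities. Together with Taylor's formula for $\Sigma_0$ this gives the following. On the ball of small radius $r$ in $\cC^m_\lambda$, the map $\Theta$ takes values in $\cC^0_{\lambda-m-\gamma}$, is bounded by $C(R^\beta+r^2)$, and has Lipschitz constant at most $C(R^\beta+r)$.

Choosing first $r$ and then $R$ small, we obtain a fixed point $\psi=-\mathcal T\Theta(\psi)$. It solves \eqref{rescaled}, and $|D^m\psi|\le C|x|^{\beta-\sigma}$, which is the asserted estimate. Since $|x|^{-|p(x)-p_0|}$ is bounded, we have $|D^m\tilde u|^{p(x)}\le C|x|^{-15}$. Lemma \ref{remove} shows that $\tilde u$ is a local minimizer. \qed

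\section{Proof of Theorem \ref{thm3}}

We now write $x=(y,z)\in\bR^4\times\bR^{n-4}$, $s=|y|^2$, $t=|z|^2$, $v=s+t$ and
\[
T=t/v\in[0,1],\qquad n'=n+2m .
\]
The parameter $\eps>0$ is no longer related to $n$. Let $H=(h_1,\dots,h_N)$ be an $L^2(S^3)$--orthonormal basis of the space $\mathcal H_m$ of harmonic polynomials on $\bR^4$ which are homogeneous of degree $m$. We shall solve $\dv^m(wD^mu)=0$ with
\begin{equation}\label{ansatz}
u=H(y)\left(1+\eps F(T)\right),\qquad w=1+\eps(T-\lambda T^2),
\end{equation}
and then show that $w$ is an increasing function of $|D^mu|$.

\subsection{Reduction to one equation}

Let $h\in\mathcal H_m$, and let $w,f$ be smooth functions of $T$. Then
\[
\dv^m(wD^m(hf))=h\,v^{-m}B(w,f),
\]
where $B$ is a bilinear differential operator in $T$, of order at most $2m$, with polynomial coefficients independent of $h$. To see this, expand the left side in derivatives of $w$ and $f$ with respect to $(s,t)$. Each coefficient is a polynomial in $x$ which is radial in $z$ and depends linearly and $O(4)$--equivariantly on $h$. By Schur's lemma it is $h$ times a polynomial in $(s,t)$. Homogeneity gives the stated form. Similarly, $|D^m(Hf)|^2$ is a quadratic differential expression in $f(T)$ with polynomial coefficients.

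We need $B$ only when one argument is constant. First, $D^mh:D^mw=m!\,h(D)w=2^mm!\,h\,\partial_s^mw$, because $h$ is harmonic. Thus
\[
B(T^j,1)=(-2)^mm!\,(j)_mT^j .
\]
Second, $\Delta(hf)/h$ is the Laplacian of $f(s,t)$ in $\bR^{4+2m}\times\bR^{n-4}=\bR^{n'}$. Let $-E_0$ be the Laplace--Beltrami operator of $S^{n'-1}$, so that
\[
E_0T^j=2j(2j+n'-2)T^j-2j(2j+n-6)T^{j-1}.
\]
Then
\[
B(1,f)=(-1)^mEf,\qquad E=\prod_{i=0}^{m-1}\left(E_0+2i(n'-2i-2)\right).
\]
After division by $(-1)^m\eps$, the equation for \eqref{ansatz} on $\bR^n\setminus\{0\}$ is
\begin{equation}\label{bif}
EF+2^m(m!)^2\left(T-\lambda(m+1)T^2\right)+(-1)^m\eps B(T-\lambda T^2,F)=0 .
\end{equation}

\subsection{Solving the equation}

Let $\cB_r$ be the space of power series $\sum_jF_jT^j$ with $\sum_j(1+j)^r2^j|F_j|<\infty$, and let $\langle\cdot\rangle$ denote the mean value over $S^{n'-1}$. In each factor of $E$ the off--diagonal entry is at most the diagonal one. So the Neumann series argument of Lemma \ref{laplace} applies, with $\|V\|\le\frac12$. It shows that the factors with $i\ge1$ are isomorphisms $\cB_{r+2}\to\cB_r$, and that so is $F\mapsto F(0)+E_0F$. Since $\langle E_0F\rangle=0$, it follows that $E$ maps $\{F\in\cB_{2m}:F(0)=0\}$ isomorphically onto the functions of mean zero in $\cB_0$.

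We have
\[
\langle T\rangle=\frac{n-4}{n'},\qquad\langle T^2\rangle=\frac{(n-4)(n-2)}{n'(n'+2)}.
\]
Therefore \eqref{bif} has a unique solution $(\lambda_0,F^0)$ with $F^0(0)=0$ for $\eps=0$, and
\[
\lambda_0=\frac{n+2m+2}{(m+1)(n-2)}<\frac12 .
\]
The last inequality is exactly the assumption $n>6(m+1)/(m-1)$. As $\langle T^2\rangle\ne0$, the derivative of \eqref{bif} with respect to $(\lambda,F)$ at $\eps=0$ is an isomorphism onto $\cB_0$. The implicit function theorem gives solutions $(\lambda,F)=(\lambda_0,F^0)+O(\eps)$. For small $\eps>0$ the weight $w$ is positive, and $dw/dT>0$ on $[0,1]$.

\subsection{Monotonicity of $|D^mu|$}

The operator $E_0$ has eigenfunctions of mean zero
\[
\pi_1=T+\text{const},\qquad\pi_2=T^2-\frac{2(n-2)}{n'+4}\,T+\text{const}.
\]
They satisfy $E\pi_j=\Lambda_j\pi_j$, where
\[
\Lambda_j=\prod_{i=0}^{m-1}2(i+j)(n'+2j-2i-2),\qquad\frac{\Lambda_2}{\Lambda_1}=\frac{(m+1)(n'+2)}{n+2}.
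\]
Since
\[
\lambda_0(m+1)T^2-T=\frac{n'+2}{n-2}\,\pi_2+\frac{n'}{n'+4}\,\pi_1,
\]
we obtain $F^0=\alpha_1T+\alpha_2T^2$ with $\alpha_2>0$ and
\[
\alpha_1=\frac{2^m(m!)^2}{(n'+4)\Lambda_1}\left(n'-\frac{2(n+2)}{m+1}\right)>0 .
\]

Next we claim that, with a constant $c_m>0$,
\begin{equation}\label{first}
D^mH:D^m(Hf)=m!\sum_ih_i(D)(h_if)=c_m\,s^{-1}\partial_s^m(s^{m+1}f).
\end{equation}
Both sides are differential operators in $s$, so it suffices to take $f=s^k$. We have $h_i(D)s^{k+m}=2^m(k+1)_mh_is^k$, and $\sum_ih_i(D)^2$ is a positive multiple of $\Delta_y^m$. In $\bR^4$ we have $\Delta_y^ms^{k+m}=4^m(k+1)_m(k+2)_ms^k$. So the sum in \eqref{first} is a fixed positive multiple of $(k+2)_ms^k$, as claimed.

Taking $t=1$, so that $T=1/(1+s)$, and expanding in partial fractions, we get
\begin{align*}
s^{-1}\partial_s^m(s^{m+1}T)&=m!\left(T+T^2+\dots+T^{m+1}\right),\\
s^{-1}\partial_s^m(s^{m+1}T^2)&=(m+1)!\,T^{m+2}.
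\end{align*}
Consequently, in $C^1([0,1])$,
\[
|D^mu|^2=|D^mH|^2+2\eps c_mm!\left(\alpha_1\sum_{j=1}^{m+1}T^j+\alpha_2(m+1)T^{m+2}\right)+O(\eps^2).
\]
The first term is a positive constant. We fix $\eps>0$ so small that $|D^mu|$ and $w$ are both positive and have positive derivative with respect to $T$ on $[0,1]$. In particular $D^mu$ is not constant.

\subsection{Construction of the integrand}

By the last step, $T\mapsto|D^mu|$ is a diffeomorphism onto a compact interval $I\subset(0,\infty)$. The relation
\[
g'(|D^mu|)=w\,|D^mu|
\]
defines a smooth positive function $g'$ on $I$ with $g''>0$. We extend $g'$ smoothly to $[0,\infty)$, keeping $g''>0$, so that near $0$ and near $\infty$ it is a positive multiple of $r(1+r^2)^{(p-2)/2}$. We set $g(0)=1$. Then $f(Z)=g(|Z|)$ is smooth. The eigenvalues of $D^2f(Z)$ are $g''(|Z|)$ and $g'(|Z|)/|Z|$, so \eqref{ellipt} holds. Moreover $Df(D^mu)=wD^mu$.

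The map $u$ is smooth away from the origin and homogeneous of degree $m$, so it belongs to $W^{m,\infty}_{loc}$. It remains to verify the Euler--Lagrange system at the origin. For $h\in\mathcal H_m$, the distribution $\dv^m(wD^m(h(1+\eps F)))$ is supported at $0$ and homogeneous of degree $-m$. Hence it equals $P_h(D)\delta_0$, where $P_h$ is a polynomial of degree $m-n$, and $P_h=0$ if $m<n$. The map $h\mapsto P_h$ is linear and commutes with $O(4)$. The representation $\mathcal H_m$ does not occur among polynomials of degree less than $m$, so $P_h=0$.

Thus $\dv^mDf(D^mu)=0$ in $\bR^n$. Since $Df(D^mu)$ is bounded, this equation can be tested with every compactly supported $\psi\in W^{m,1}$. By convexity, $u$ is a local minimizer. \qed

\end{document}
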